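# Massive Gravitons and the Galilean Conformal Algebra: Three- and Four-Point Functions in Topologically Massive Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topologically Massive Gravity (TMG) realizes the two-dimensional Galilean Conformal Algebra (GCA) when its Chern-Simons coefficient is large. The correlators used so far to test this are fixed by symmetry. We compute correlators that are not: the tree-level three- and four-point functions of the operator dual to the massive graviton, in closed form and at general coupling. In the Galilean limit this operator splits into two GCA primaries. Through four points, one is free and the other has the correlators of a conformally coupled $\phi^6$ theory on $AdS_3$. At the chiral point we also obtain the complete three-point function of the logarithmic partner of the energy-momentum tensor.

## 1 Introduction

The GCA is the symmetry that remains in the non-relativistic limit of a conformal field theory. In two dimensions it is a contraction of two Virasoro algebras, and it has two central charges [1]. Both can be generated in the bulk by a scaling limit of TMG [2, 3].

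Bagchi [4] tested this proposal by matching the two-point functions of the non-relativistic energy-momentum tensor with the holographic results of Skenderis, Taylor and van Rees [5]. The energy-momentum sector is now well understood. Bagchi, Grumiller and Merbis matched all its $n$-point functions in Einstein gravity, in AdS and in flat space [6]. Recent treatments include [7, 8], and a logarithmic contraction of the TMG two-point functions was given in [9].

These correlators follow from Ward identities, so they cannot distinguish TMG from another theory with the same central charges. The distinguishing feature of TMG is its propagating graviton, which is dual to an operator $X$. The fate of $X$ in the Galilean limit was left open in [4]. Its two-point function is known [5], and Grumiller and Sachs studied three-point functions at the chiral point in momentum space [10]. To our knowledge, neither its three-point coefficient at general coupling nor its four-point function has been computed.

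In this paper we obtain the following, all at tree level.

* The three- and four-point functions of $X$ for every $\mu\ell>0$, $\mu\ell\neq1$: equations (4.2) and (4.7).
* The logarithmic three-point function at $\mu\ell=1$, including its constant term: equation (4.9).
* The Galilean limit of all correlators with at most four massive gravitons and any number of energy-momentum tensors: equations (5.2), (5.9) and (5.10).

We evaluate exchange diagrams by solving a bulk equation for the inner vertex, following [11]. Chern-Simons and graviton exchanges between scalars in $AdS_3$ were computed in [12], and the massive spin-one theory is studied in [13]. The null state that drives our Galilean limit is known from conformal Chern-Simons gravity [14, 15]. In flat space, a relation between TMG gravitons and the Weyl mode is known for high-energy amplitudes [16].

Section 2 reviews the GCA and its gravity dual. In Section 3 we write TMG as a cubic theory and invert its kinetic operators. Section 4 contains the correlators of $X$, and Section 5 their Galilean limit.

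## 2 A Review of the GCA and its Gravity Dual

### 2.1 GCA in 2d

Put $z=t+\epsilon x$ and $\bar z=t-\epsilon x$. As $\epsilon\to0$, the combinations $L_n=\mathcal L_n+\bar{\mathcal L}_n$ and $M_n=\epsilon(\bar{\mathcal L}_n-\mathcal L_n)$ of Virasoro generators obey

$$
\begin{aligned}
[L_m,L_n]&=(m-n)L_{m+n}+C_1m(m^2-1)\delta_{m+n,0},\\
[L_m,M_n]&=(m-n)M_{m+n}+C_2m(m^2-1)\delta_{m+n,0},\qquad [M_m,M_n]=0,
\end{aligned}\tag{2.1}
$$

with $12C_1=c+\bar c$ and $12C_2=\epsilon(\bar c-c)$. Primaries are labelled by the eigenvalues $(\Delta,\xi)$ of $L_0$ and $M_0$. The non-relativistic energy-momentum tensor has components $T_{(1)}=T+\bar T$ and $T_{(2)}=\epsilon(\bar T-T)$.

### 2.2 Topologically Massive Gravity

We set $\ell=1$ and take $\mu>0$, $\mu\ne1$. In the conventions of [5], the central charges and the weights of $X$ are

$$
c=\frac{3}{2G}\Big(1-\frac1\mu\Big),\qquad \bar c=\frac{3}{2G}\Big(1+\frac1\mu\Big),\qquad h=\frac{\mu+3}{2},\qquad \bar h=\frac{\mu-1}{2}.\tag{2.2}
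$$

The Galilean limit is $\mu=\epsilon\hat\mu$ with $G$ and $\hat\mu$ fixed. It gives $C_1=1/4G$ and $C_2=1/4G\hat\mu$, and the result of [4] is

$$\langle T_{(1)}(t,x)T_{(1)}(0,0)\rangle=6t^{-4}\,(C_1+4C_2\,x/t).$$

We define correlators as boundary limits of Euclidean bulk diagrams, with Brown-Henneaux conditions on the massless fields. All insertions are at separated points, so contact terms play no role. For $n$ unit-normalized operators, tree level means the connected term of order $G^{n/2-1}$. We extract this term before taking $\epsilon\to0$.

## 3 TMG as a Cubic Theory

### 3.1 The action

Let $A=\omega+e$ and $\bar A=\omega-e$ be $sl(2)$ connections with curvatures $F$ and $\bar F$. The first-order action of TMG [17, 18] is

$$
I=\frac1{4\pi i}\int\Big[k\,CS(A)-\bar k\,CS(\bar A)+2\,\mathrm{tr}\,\Lambda(F-\bar F)\Big],\qquad k=\frac c6,\quad \bar k=\frac{\bar c}6 .\tag{3.1}
$$

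Here $CS(A)=\mathrm{tr}(AdA+\frac23A^3)$, and the one-form $\Lambda$ sets the torsion to zero. Define

$$
B=A+\frac\Lambda k,\qquad \bar B=\bar A+\frac{\Lambda}{\bar k},\qquad p=\kappa\Lambda,\qquad \kappa=\frac1{\bar k}-\frac1k=\frac{8G\mu}{1-\mu^2}.
$$

Up to an exact form,

$$k\,CS(A)+2\,\mathrm{tr}\,\Lambda F=k\,CS(B)-\frac1k\,\mathrm{tr}\,\Lambda D_B\Lambda+\frac2{3k^2}\,\mathrm{tr}\,\Lambda[\Lambda,\Lambda],$$

and likewise in the barred sector. Since $1/k+1/\bar k=-\mu\kappa$, the action becomes

$$
I=\frac1{4\pi i}\int\Big[k\,CS(B)-\bar k\,CS(\bar B)+\frac1\kappa\,\mathrm{tr}\Big(pDp+\frac{2\mu}3\,p[p,p]\Big)\Big],\tag{3.2}
$$

where $D$ is built from the connection $\frac{1+\mu}2B+\frac{1-\mu}2\bar B$. This diagonalization is familiar at quadratic order [18]. What matters here is that (3.2) is exact. The massive graviton $p$ has no quartic vertex, and no vertex is linear in $p$.

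### 3.2 Feynman rules

Describe Euclidean $AdS_3$ by

$$
Y=\frac1r\begin{pmatrix}r^2+|z|^2&\bar z\\ z&1\end{pmatrix},\qquad \theta=dY\,Y^{-1}=\theta^a\sigma_a,\qquad \theta^a\theta^a=\frac{dr^2+dz\,d\bar z}{r^2},
$$

with volume form $\theta^1\theta^2\theta^3$. The vacuum is $B=-\theta$, $\bar B=0$, $p=0$.

The dual frame $\partial_a$ satisfies $\partial_aY=\sigma_aY$ and $[\partial_a,\partial_b]=-2i\epsilon_{abc}\partial_c$. It consists of the complex Killing vectors that move $\bar z$ and fix $z$ on the boundary. On scalars, $\nabla_a\nabla_b=\partial_{(a}\partial_{b)}$.

Write each fluctuation as $\psi=\psi_{ab}\,\sigma_a\theta^b$. Then (3.2) reads

$$
\begin{aligned}
I=\frac1{2\pi}\int\Big\{&k\,\delta B\cdot\mathcal M_1\delta B-\bar k\,\delta\bar B\cdot\mathcal M_{-1}\delta\bar B+\frac1\kappa\,p\cdot\mathcal M_\mu p\\
&+\frac1\kappa\Big[(1+\mu)\delta B+(1-\mu)\delta\bar B+\frac{4\mu}3p\Big]\cdot(p\times p)\Big\}+O(\delta B^3,\delta\bar B^3).
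\end{aligned}\tag{3.3}
$$

A dot contracts all indices, $(p\times p')_{ab}=\epsilon_{ace}\epsilon_{bdf}\,p_{cd}\,p'_{ef}$, and

$$
\begin{aligned}
(\mathcal M_\nu\psi)_{ab}&=-i\epsilon_{bcd}\partial_c\psi_{ad}+2\psi_{ab}+(\nu+1)(\psi_{ba}-\delta_{ab}\psi_{cc})\\
&=-i\epsilon_{bcd}\nabla_c\psi_{ad}+\nu(\psi_{ba}-\delta_{ab}\psi_{cc}).
\end{aligned}\tag{3.4}
$$

To a boundary point $z_i$ attach a function $K_i$ and a constant null vector $m_i$:

$$
K_i=\frac r{r^2+|z-z_i|^2},\qquad m_i\cdot\sigma=i\sqrt2\begin{pmatrix}\bar z_i&-\bar z_i^2\\1&-\bar z_i\end{pmatrix},\qquad m_i\cdot m_j=\bar z_{ij}^2 .
$$

They satisfy

$$
m_i\cdot\nabla K_i=0,\qquad \nabla K_i\times m_i=-iK_i\,m_i.\tag{3.5}
$$

This is immediate at $z_i=0$, where $K_i=1/Y_{11}$, and it follows elsewhere by covariance. Hence

$$
P_i=K_i^{2h}\,m_im_i\tag{3.6}
$$

solves $\mathcal M_\mu P_i=0$. It has the weights (2.2), and it is the bulk-to-boundary propagator of $X$.

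Let $\rho$ be the distance from the geodesic joining $z_1$ to $z_2$, and put $y=|z_{12}|^2K_1K_2=\cosh^{-2}\rho$. We have $m_1\times m_2=\pm i\bar z_{12}^2\,n$, where $n$ is a constant unit vector. Therefore

$$
P_1\times P_2=-\mathcal G_{12}\;y^{2h}\,nn,\qquad \mathcal G_{12}=z_{12}^{-2h}\bar z_{12}^{-2\bar h}.\tag{3.7}
$$

In coordinates $ds^2=d\rho^2+\cosh^2\!\rho\,d\tau^2+\sinh^2\!\rho\,d\varphi^2$, with $\tau$ increasing from $z_1$ to $z_2$, we can take $\partial_n=\partial_\tau+i\partial_\varphi$. By (3.3), the single source (3.7) governs all three exchanges.

### 3.3 Inverting the kinetic operators

For a function $\chi(\rho)$, put $v=i\,n\times\nabla\chi$. Since $\partial_n\chi=0$, we have

$$\partial_a\partial_b\chi=\nabla_a\nabla_b\chi+n_av_b-v_an_b.$$

Write $g$ for $\delta_{ab}$. Substitution in (3.4) gives

$$
\begin{aligned}
\mathcal M_\nu(\nabla\nabla\chi-g\chi)&=\nu\,[\nabla\nabla\chi-g(\nabla^2-2)\chi],\\
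\mathcal M_\nu(g\chi)&=nv-vn-2\nu g\chi,\\
\mathcal M_\nu(nn\chi)&=nv+(\nu+3)\,nn\chi-(\nu+1)g\chi,\\
\mathcal M_\nu(nv+vn)&=\nabla\nabla\chi+(2nn-g)\nabla^2\chi+\nu\,nv+(\nu+2)\,vn .
\end{aligned}
$$

Add these with coefficients $1$, $-\nu(\nu+2)$, $2\nu(\nu+1)$ and $-\nu$. Every structure except $nn$ cancels, and we obtain

$$
\Psi_\nu[\chi]\equiv\nabla\nabla\chi-(\nu+1)^2g\chi+2\nu(\nu+1)\,nn\chi-\nu(nv+vn),\tag{3.8}
$$

$$
\mathcal M_\nu\Psi_\nu[\chi]=2\nu\,\big[-\nabla^2+(\nu+1)(\nu+3)\big]\chi\;nn.\tag{3.9}
$$

The spin-two problem has become that of a scalar of dimension $\nu+3$. Let $\Pi_\Delta$ be the Green function of $-\nabla^2+\Delta(\Delta-2)$. It tends to $r^\Delta K^\Delta/2\pi$ at the boundary. Set $\chi_\nu=\int\Pi_{\nu+3}\,y^{2h}$. This is smooth, and it decays as $e^{-(\nu+3)\rho}$ for $\nu=\mu,\pm1$.

We must now check the boundary conditions. Let $e_\tau,e_\varphi$ be real unit vectors and $e_\pm=\frac12(e_\tau\pm ie_\varphi)$. Then

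$$n=e^\rho e_++e^{-\rho}e_-,\qquad v=\nabla_n\nabla\chi=\chi'\,(e^\rho e_+-e^{-\rho}e_-).$$

At large $\rho$,

$$\Psi_\nu[\chi]=2\nu e^{2\rho}\big[(\nu+1)\chi-\chi'\big]e_+e_++O(\chi,\chi',\chi'').$$

For $\nu=\mu$ this is $O(e^{-(1+\mu)\rho})$, the normalizable fall-off. For $\nu=1$ it is $O(e^{-2\rho})$, the Brown-Henneaux fall-off.

The case $\nu=-1$ needs a correction. Integrating $-\nabla^2\chi_{-1}=y^{2h}$ gives $\chi_{-1}\simeq e^{-2\rho}/(\mu+2)$. Thus $\Psi_{-1}\to-4e_+e_+/(\mu+2)$, which would change the boundary metric. We cancel it with

$$
\mathcal H_{ab}=\big(\Psi_{-1}[\log y]+4nn\big)_{ab}=\partial_b\big(\partial_a\log y+4n_a\tau\big).\tag{3.10}
$$

The second form shows that $\mathcal H$ is smooth and that $\mathcal M_{-1}\mathcal H=0$. The first gives $\mathcal H=8e_+e_++O(e^{-2\rho})$.

The solutions of $\mathcal M_\nu\psi_\nu=y^{2h}nn$ with the required fall-off are therefore

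$$
\psi_\nu=\frac{\Psi_\nu[\chi_\nu]}{2\nu}\quad(\nu=\mu,1),\qquad
\psi_{-1}=-\frac12\Psi_{-1}[\chi_{-1}]-\frac{\mathcal H}{4(\mu+2)}.\tag{3.11}
$$

Conformal covariance requires invariance under shifts of $\tau$ and $\varphi$, and this leaves no further freedom.

* For $\nu=\mu$, an invariant normalizable solution of the homogeneous equation is symmetric and traceless. By (3.4) it would be an eigentensor of the Hermitian curl operator with imaginary eigenvalue, so it vanishes.
* For $\nu=\pm1$, a non-trivial invariant homogeneous solution is a constant shift of $T$ or $\bar T$ on the cylinder. This is singular at $\rho=0$.

## 4 Correlation Functions of the Massive Graviton

### 4.1 Two- and three-point functions

Define $X_0(z)=\lim_{r\to0}r^{-2h}\,m(z)m(z)\cdot p$. Applied to $P_2$, this limit gives $\mathcal G_{12}$ at $z=z_1$. Applied to $\mathcal M_\mu^{-1}$, it gives a multiple of $P_z$ by covariance.

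We fix the multiple using (3.11). Move the derivatives in (3.8) to the other argument of $\Pi_{2h}$, which costs one sign each, and use (3.5). Inside the integral, $\partial_m^2\chi$ drops out and $m\cdot v$ becomes $-2h\,(m\cdot n)\chi$. Hence

$$
\lim_{r\to0}r^{-2h}\,mm\cdot\psi_\mu=\frac{2\mu(\mu+1)+4\mu h}{2\mu}\,\frac1{2\pi}\int K_z^{2h}(m\cdot n)^2y^{2h}=\frac{\mu+2}\pi\int P_z\cdot y^{2h}nn .
$$

The propagator of $p$ is $\pi\kappa\mathcal M_\mu^{-1}$, so

$$
\langle X_0\,p\rangle=ZP_z,\qquad \langle X_0X_0\rangle=Z\,\mathcal G_{12},\qquad Z=\kappa(\mu+2).\tag{4.1}
$$

We use the normalized operator $X=Z^{-1/2}X_0$, for which each external leg is $Z^{1/2}P_i$.

The cubic vertex gives

$$\langle XXX\rangle=-\frac{4\mu Z^{3/2}}{\pi\kappa}\int P_1\cdot(P_2\times P_3).$$

The tensor factor is $\det(m_1,m_2,m_3)^2=2\bar z_{12}^2\bar z_{23}^2\bar z_{13}^2$. The remaining integral is [19]

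$$
\int(K_1K_2K_3)^{2h}=\frac\pi2\,\frac{\Xi(h)}{|z_{12}z_{23}z_{13}|^{2h}},\qquad \Xi(h)=\frac{\Gamma(3h-1)\,\Gamma(h)^3}{\Gamma(2h)^3}.
$$

Thus $\langle XXX\rangle=C_{XXX}\prod_{i<j}z_{ij}^{-h}\bar z_{ij}^{-\bar h}$, with

$$
\boxed{\;C_{XXX}^2=\frac{128\,G\,\mu^3(\mu+2)^3}{1-\mu^2}\;\Xi\Big(\frac{\mu+3}2\Big)^2\;}\tag{4.2}
$$

The sign of $C_{XXX}$ depends on the sign chosen for $X$.

### 4.2 The four-point function

Let $y'$ and $n'$ refer to the pair $(z_3,z_4)$. Define

$$
\zeta=\frac{z_{12}z_{34}}{z_{13}z_{24}},\qquad w=\frac2\zeta-1,\qquad q=\bar w^2-1,\qquad \partial=\frac{\partial}{\partial\bar w}.
$$

Then $n\cdot n'=-\bar w$. We express the answer through the standard scalar exchange and contact integrals

$$
S_\Delta=\iint y^{2h}\,\Pi_\Delta\,y'^{2h},\qquad J=\int y^{2h}y'^{2h}=|z_{12}z_{34}|^{4h}\,\mathcal D,\qquad \mathcal D=\int\prod_{i=1}^4K_i^{2h}.
$$

They obey the Casimir equation

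$$
[\Delta(\Delta-2)-4\mathcal C]\,S_\Delta=J,\qquad \mathcal C=\partial q\partial .\tag{4.3}
$$

We need $W_\nu=2\int y'^{2h}\,n'n'\cdot\psi_\nu$. Two facts suffice.

First, in cylindrical coordinates around the second geodesic,

$$
\int y'^{2h}\,\partial_{n'}f=\frac\pi{\mu+2}\,\big[f(z_4)-f(z_3)\big].\tag{4.4}
$$

Taking $f=\partial_{n'}\chi_\nu$, which vanishes at $z_3$ and $z_4$, removes the term $\nabla\nabla\chi$. For (3.10) we take $f=\partial_{n'}\log y-4\bar w\tau$. Its first term tends to $2$ at $z_3$ and to $-2$ at $z_4$, while $\tau(z_4)-\tau(z_3)=\log|1-\zeta|$.

Second, $\chi_\nu$ is invariant under a simultaneous transformation of the bulk point and of $z_1,z_2$. A derivative $\partial_u$ on $\chi_\nu$ is therefore equivalent to the variation $\delta n=-2i\,u\times n$. With $u=n'\times n$ this gives

$$\int y'^{2h}\,n'\cdot v=-2q\,\partial S_{\nu+3}.$$

Combining these facts with (3.8) and (3.11), we find

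$$
W_\nu=\frac1\nu\,\mathcal P_\nu S_{\nu+3}\quad(\nu=\mu,1),\qquad
W_{-1}=-\mathcal P_{-1}S_2+\frac{\pi}{(\mu+2)^2}\Big(2+\bar w\log|1-\zeta|^2\Big),\tag{4.5}
$$

where

$$
\mathcal P_\nu=2\nu(\nu+1)\bar w^2-(\nu+1)^2-4\nu\,\bar wq\,\partial .\tag{4.6}
$$

By (3.3), the three exchanges in this channel sum to

$$
\frac{Z^2\,\mathcal G_{12}\mathcal G_{34}}{2\pi\kappa^2}\Big[\frac{(1+\mu)^2}kW_1-\frac{(1-\mu)^2}{\bar k}W_{-1}+16\mu^2\kappa\,W_\mu\Big].
$$

There is no contact diagram. Using $1/k=-\kappa(1+\mu)/2$ and $1/\bar k=\kappa(1-\mu)/2$, we arrive at

$$
\boxed{\;\langle XXXX\rangle_c=\frac{2G\mu(\mu+2)^2}{\pi(\mu^2-1)}\sum_{\rm cyc}\mathcal G_{12}\mathcal G_{34}\Big[(1+\mu)^3W_1+(1-\mu)^3W_{-1}-32\mu^2W_\mu\Big]\;}\tag{4.7}
$$

The sum runs over cyclic permutations of the points $2,3,4$.

### 4.3 Comparison with conformal blocks

Let $\mathcal F_j(\zeta)=\zeta^j\,{}_2F_1(j,j;2j;\zeta)$. The single-trace part of $S_\Delta$ is $\frac{\lambda_\Delta^2}{2\pi}\mathcal F_{\Delta/2}(\zeta)\mathcal F_{\Delta/2}(\bar\zeta)$, where $\lambda_\Delta$ is the coefficient of the scalar three-point integral [19]. We need

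$$
\lambda_2=\frac{\pi}{2(\mu+2)},\qquad \lambda_4=\frac{\pi(\mu+3)}{12(\mu+1)(\mu+2)},\qquad \lambda_{2h}=\frac\pi2\,\Xi(h).
$$

The operator (4.6) acts on the blocks as

$$
\mathcal P_1\mathcal F_2(\bar\zeta)=48,\qquad \mathcal P_{-1}\mathcal F_1(\bar\zeta)=-8\bar w,\qquad \mathcal P_\mu\mathcal F_h(\bar\zeta)=16\mu(\mu+2)\,\mathcal F_{\bar h}(\bar\zeta).
$$

Also $\mathcal F_1=-\log(1-\zeta)$ and $\mathcal F_2=-6\,[2+w\log(1-\zeta)]$. The single-trace part of one channel of (4.7), divided by $\mathcal G_{12}\mathcal G_{34}$, is then

$$
\frac{2h^2}c\,\mathcal F_2(\zeta)+\frac{2\bar h^2}{\bar c}\,\mathcal F_2(\bar\zeta)+C_{XXX}^2\,\mathcal F_h(\zeta)\mathcal F_{\bar h}(\bar\zeta).
$$

The first two coefficients are those demanded by the Virasoro Ward identities, which were not used in the derivation. This checks the normalization (4.1) and the correction (3.10).

### 4.4 The chiral point

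As $\mu\to1$, both $c$ and $\bar h$ vanish, and $T$ combines with $X$ into a logarithmic pair. Such limits are familiar at $c=0$ [20]. Put $\tilde X=\sqrt{-c/2}\,X$ and $\mathsf t=-(T+\tilde X)/\bar h$. With $l_{ij}=\log|z_{ij}|^2$, the two-point functions tend to

$$
\langle T\mathsf t\rangle=\frac b{z_{12}^4},\qquad \langle\mathsf t\mathsf t\rangle=-\frac{2b\,l_{12}}{z_{12}^4},\qquad b=-\frac3{2G}.
$$

The absence of a constant in $\langle\mathsf{tt}\rangle$ fixes the freedom to add a multiple of $T$ to $\mathsf t$.

Expanding (4.2) about $\mu=1$ gives

$$\log(-c\,C_{XXX}^2/32)=\tfrac32\bar h-\tfrac{175}{48}\bar h^2+O(\bar h^3).$$

For one choice of the sign of $X$, it follows that

$$
C_{\tilde X\tilde X\tilde X}=2c\,\Big[1+\frac34\bar h-\frac{37}{24}\bar h^2+O(\bar h^3)\Big].\tag{4.8}
$$

Let $\Sigma=\sum_{i<j}l_{ij}$. The Ward identities fix the correlators containing $T$, so

$$
z_{12}^2z_{23}^2z_{13}^2\,\langle\mathsf{ttt}\rangle=-\frac1{\bar h^3}\Big[c-\frac{ch}2\sum_{i<j}e^{-2\bar hl_{ij}}+C_{\tilde X\tilde X\tilde X}\,e^{-\bar h\Sigma}\Big].
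$$

This has a finite limit only if the first two coefficients in (4.8) are exactly $1$ and $\frac34$. That provides two further checks of (4.2). The third coefficient is dynamical, and it gives

$$
\langle\mathsf{ttt}\rangle=\frac b{z_{12}^2z_{23}^2z_{13}^2}\Big[2\Sigma^2-4\sum_{i<j}l_{ij}^2-\Sigma-\frac{37}6\Big].\tag{4.9}
$$

## 5 TMG and GCA

### 5.1 Two primaries

In the Galilean limit $(h,\bar h)\to(\frac32,-\frac12)$. Thus $X$ has $(\Delta,\xi)=(1,0)$. By (4.2) and (4.7), its connected three- and four-point functions vanish as $\mu^{3/2}$ and $\mu$.

This does not mean that the massive graviton decouples. At $\bar h=-\frac12$ a level-two descendant becomes null at large $\bar c$ [14, 15]. We retain it by rescaling:

$$
\Phi=\frac1{\sqrt{-2\mu}}\Big(\bar{\mathcal L}_{-1}^2-\frac{12\bar h}{\bar c}\,\bar{\mathcal L}_{-2}\Big)X.\tag{5.1}
$$

Differentiating $\mathcal G_{12}$ gives $\langle\Phi\Phi\rangle\to|z_{12}|^{-6}$ and $\langle X\Phi\rangle\to0$. The Virasoro algebra gives

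$$
\sqrt{-2\mu}\;\bar{\mathcal L}_1\Phi=\Big(2\mu-\frac{36\bar h}{\bar c}\Big)\bar{\mathcal L}_{-1}X,\qquad \sqrt{-2\mu}\;\bar{\mathcal L}_2\Phi=-\frac{48\bar h^2}{\bar c}\,X .
$$

Since $1/\bar c=O(\mu)$, both $\bar{\mathcal L}_1\Phi$ and $\bar{\mathcal L}_2\Phi$ are $O(\mu^{1/2})$. So $\Phi$ becomes a second primary, with $(\Delta,\xi)=(3,0)$.

In three-point functions the $\bar{\mathcal L}_{-2}$ term contributes only beyond tree level. A correlator with $j$ copies of $\Phi$ is then $O(\mu^{(3-j)/2})$, and only $\langle\Phi\Phi\Phi\rangle$ survives. Direct differentiation gives

$$\bar\partial_1^2\bar\partial_2^2\bar\partial_3^2\,(\bar z_{12}\bar z_{23}\bar z_{13})^{1/2}=\tfrac{15}{64}\,(\bar z_{12}\bar z_{23}\bar z_{13})^{-3/2}.$$

With $\Xi(\frac32)=15\pi^2/512$ and $G=1/4C_1$, we obtain

$$
\langle\Phi\Phi\Phi\rangle=\frac{C_{\Phi\Phi\Phi}}{|t_{12}t_{23}t_{13}|^3},\qquad C_{\Phi\Phi\Phi}^2=-\frac{225}{32}\,G\,\Xi(\tfrac32)^2=-\frac{(15\pi)^4}{2^{25}\,C_1}.\tag{5.2}
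$$

The negative sign reflects the non-unitarity of the theory.

### 5.2 Four-point functions

Four copies of $\Phi$ multiply (4.7) by $1/4\mu^2$, so the individual terms diverge. We show that the divergence cancels and compute the finite part.

**Removing the $\bar T$ block.** Write

$$W_{-1}=\widetilde W_{-1}-\frac\pi{6(\mu+2)^2}\,\mathcal F_2(\bar\zeta).$$

Take any four operators $O_i\in\{X,\Phi\}$. At order $G$, the $\bar{\mathcal L}_{-2}$ terms of (5.1) contribute through $\langle\bar TXX\rangle\langle XX\rangle$ and $\langle\bar T\bar T\rangle\langle XX\rangle\langle XX\rangle$. Together with the derivatives of $\mathcal F_2(\bar\zeta)$, they form the exchange of one $\bar T$ between the pairs:

$$
\sum_{n\ge2}\frac{12}{\bar c\,n(n^2-1)}\,\langle O_1O_2\,\bar{\mathcal L}_{-n}\rangle\langle\bar{\mathcal L}_n\,O_3O_4\rangle .
$$

The functions $\langle\bar TO_iO_j\rangle$ are fixed by Ward identities, and by Section 5.1 they stay finite. This contribution is therefore $O(1/\bar c)$ and vanishes in the limit.

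Let $\mathcal A$ be the cyclic sum in (4.7) with $\widetilde W_{-1}$ in place of $W_{-1}$. It enters with prefactor $-8G\mu/\pi+O(\mu^2)$, and each $\Phi$ acts on it as $\bar\partial_i^2/\sqrt{-2\mu}$. Equations (4.3) and (4.5) give $\partial W_1=\bar wJ$ and $\partial(\widetilde W_{-1}/\bar w)=J$. Hence

$$
\partial^2W_1=J+\bar w\,\partial J,\qquad \partial^2\widetilde W_{-1}=2J+\bar w\,\partial J.\tag{5.3}
$$

**Comparing the channels.** Put

$$\alpha=\bar z_{12}\bar z_{34},\qquad\beta=\bar z_{14}\bar z_{23},\qquad\gamma=\bar z_{13}\bar z_{42}.$$

Then $\alpha+\beta+\gamma=0$ and $\bar w=(\beta-\gamma)/\alpha$, and the cyclic sum permutes $\alpha,\beta,\gamma$. The following three objects are unchanged by this permutation, the first two by Bol's lemma:

$$
\Box:\ \alpha f(\bar w)\mapsto\alpha^{-3}\partial^2f,\qquad \alpha^3f(\bar w)\mapsto\alpha^{-5}\partial^4f,\qquad \alpha^6q^2=16(\alpha\beta\gamma)^2 .
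$$

The chain rule gives

$$
\bar\partial_1^2(\alpha f)=4(\bar z_{23}\bar z_{34}\bar z_{42})^2\,\Box(\alpha f),\qquad \prod_i\bar\partial_i^2\,(\alpha f)=\alpha^{-3}(\partial^2q^2\partial^2)^2f,\tag{5.4}
$$

and one has $\partial^2q^2\partial^2=\mathcal C(\mathcal C-2)$.

The function $\mathcal D$ is permutation symmetric, and it is homogeneous of degree $-2h$ in $\alpha,\beta,\gamma$. The cyclic sum of $\bar w\partial=\frac12(\beta-\gamma)(\partial_\beta-\partial_\gamma)$ is $\frac32$ times the Euler operator. So (5.3) gives

$$
\sum_{\rm cyc}\frac{\partial^2\big[(1+\mu)^3W_1+(1-\mu)^3\widetilde W_{-1}\big]}{|z_{12}z_{34}|^{4h}}=\frac32\big[(1-\mu)^4-(1+\mu)^4\big]\mathcal D=-12\mu(1+\mu^2)\,\mathcal D.\tag{5.5}
$$

The massive term is $-32\mu^2W_\mu=32\mu S_3+O(\mu^2)$.

Now write $\mathcal A=(\alpha\beta\gamma)^{-\mu/3}\hat{\mathcal A}$. Then $\hat{\mathcal A}$ has degree one, and its first channel carries the factor $(-q/4)^{\mu/3}$. Let $\mathcal W=(W_1+\widetilde W_{-1})|_{\mu=0}$. Expanding in $\mu$ and using (5.5),

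$$
\Box\hat{\mathcal A}=\mu\sum_{\rm cyc}\frac U{|z_{12}z_{34}|^6}+O(\mu^2),\qquad U=-4J+32\,\partial^2S_3+\frac{4\bar wq\,\partial\mathcal W-2(\bar w^2+1)\mathcal W}{3q^2}.\tag{5.6}
$$

Thus $\mathcal A|_{\mu=0}$ is linear in each $\bar z_i$, and the divergence cancels. A four-point function with $j\ge1$ copies of $\Phi$ is $O(\mu^{2-j/2})$, so only $\langle\Phi\Phi\Phi\Phi\rangle_c$ survives.

**The finite part.** At order $\mu$, the factor $(\alpha\beta\gamma)^{-\mu/3}$ adds terms $\log\bar z_{ij}\,\mathcal A|_{\mu=0}$. Each is linear in the other two points, so $\prod_i\bar\partial_i^2$ annihilates it. By (5.4), it remains to apply $\partial^2q^2\partial^4q^2$ to $U$.

For the exchange term, (4.3) reads $(\mathcal C-\frac34)S_3=-J/4$. Therefore

$$
[\mathcal C(\mathcal C-2)]^2S_3=\frac{225}{256}S_3+\frac{15}{64}\Big(\mathcal C-\frac54\Big)J-\frac14\,\mathcal C(\mathcal C-2)\Big(\mathcal C-\frac54\Big)J.
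$$

For the last term of $U$, we use $\partial^2\mathcal W=(3+2\bar w\partial)J$ and

$$
\partial^4\big[4\bar wq\,\partial\mathcal W-2(\bar w^2+1)\mathcal W\big]=\big[4\bar wq\,\partial^3+(46\bar w^2-18)\partial^2+128\bar w\,\partial+72\big]\partial^2\mathcal W .
$$

Collecting terms,

$$
\partial^2q^2\partial^4q^2\,U=\frac{225}8S_3+\frac{15}2\Big(\mathcal C-\frac54\Big)J+\partial^2q^2\,\mathcal RJ,\tag{5.7}
$$

where

$$
3\mathcal R=-4q(\bar w^2+3)\,\partial^4-8\bar w(8\bar w^2+3)\,\partial^3-(286\bar w^2-48)\,\partial^2-368\bar w\,\partial-72 .
$$

The Casimirs of the three channels add up to the four one-particle Casimirs, that is, to $4\cdot\frac34=3$. The second term of (5.7) therefore sums to $\frac{15}2(3-\frac{15}4)\mathcal D=-\frac{45}8\mathcal D$.

The third term sums to zero, because of the operator identity

$$
\sum_{\rm cyc}\alpha^{-5}\,\mathcal R\,\alpha^3=0\qquad\text{on functions of degree }-3.\tag{5.8}
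$$

To prove (5.8), it is enough to test it on $(\alpha_0\beta-\beta_0\alpha)^{-3}$ for arbitrary $\alpha_0+\beta_0+\gamma_0=0$. This function is invariant when both triples are permuted together. With $s=(\beta_0-\gamma_0)/\alpha_0$, we compute

$$
\mathcal R\,(\bar w-s)^{-3}=\frac{8N(\bar w,s)}{(\bar w-s)^7},\qquad N=-(23s^2+36)\bar w^2-(34s^3+108s)\bar w-3s^4+24s^2+180 .
$$

We must show that $\sum_{\rm cyc}\alpha^2\alpha_0^4N=0$. This sum is quadratic in $(\alpha,\beta,\gamma)$. If it vanishes at $\alpha=0$ for all $s$, then by symmetry it also vanishes at $\beta=0$ and at $\gamma=0$, and hence identically.

At $\alpha=0$ the sum is proportional to $-(23s^2+36)+\frac1{64}[Q(s)+Q(-s)]$, where

$$
Q(s)=(s+1)^4\,N\Big(1,\frac{s-3}{s+1}\Big)=16\,(55s^3+46s^2+111s+72).
$$

This expression is zero, which proves (5.8).

Finally we restore the prefactor $(-8G\mu/\pi)/4\mu^2$. The Euclidean integrals are analytic at separated points, so we may set $z_i=\bar z_i=t_i$ in the limit. The result is

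$$
\boxed{\;\langle\Phi\Phi\Phi\Phi\rangle_c=-\frac{45}{16\pi C_1}\Big[5\sum_{\rm cyc}\frac{S_3}{t_{12}^6\,t_{34}^6}-\mathcal D\Big]_{2h=3,\ z_i=\bar z_i=t_i}\;}\tag{5.9}
$$

### 5.3 Insertions of the energy-momentum tensor

Brown-Henneaux transformations act on $p$ as on a tensor. So $X$ is a Virasoro primary, and insertions of $T$ and $\bar T$ are given by the usual Ward identities [21].

Consider a connected correlator containing $X$ or $\Phi$. The central terms contribute only to disconnected pieces. The higher poles at $\Phi$ are $O(\mu^{1/2})$ by Section 5.1. By induction on the number of insertions, correlators with $T$ and $\bar T$ therefore stay finite as $\epsilon\to0$.

It follows that an insertion of $T_{(2)}$, which carries a factor of $\epsilon$, gives zero. Adding the two Ward identities gives

$$
\langle T_{(1)}(t,x)\,O_1\cdots O_n\rangle_c=\sum_i\Big[\frac{\Delta_i}{(t-t_i)^2}+\frac1{t-t_i}\,\partial_{t_i}\Big]\langle O_1\cdots O_n\rangle_c,\tag{5.10}
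$$

where $\Delta_i=1,3,2$ for $O_i=X,\Phi,T_{(1)}$ respectively. These are the GCA Ward identities at $\xi=0$ [1].

Correlators of energy-momentum tensors alone are given in [4, 6]. Equations (5.2), (5.9) and (5.10) thus complete the list of tree-level correlators with at most four massive gravitons.

### 5.4 A scalar description

The numbers in (5.2) and (5.9) have a simple interpretation. Restrict the Einstein-Hilbert action to metrics $\phi^4g_{AdS}$, on which the Cotton tensor vanishes. This gives

$$
I_\phi=-\frac1{\pi G}\int\Big[\frac12(\partial\phi)^2-\frac38\phi^2+\frac18\phi^6\Big].
$$

At $\phi=1$ the second, third and fourth derivatives of the potential are $3$, $15$ and $45$. The fluctuation therefore has dimension $3$. Its propagator is $-\pi G\,\Pi_3$, and a normalized external leg is $\sqrt{-G/2}\,K^3$.

The squared three-point coefficient of this theory is $-\frac{225}{32}G\,\Xi(\frac32)^2$. Its connected four-point function is

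$$-\frac G{4\pi}\Big[225\sum_{\rm cyc}\frac{S_3}{|z_{12}z_{34}|^6}-45\,\mathcal D\Big].$$

These are exactly (5.2) and (5.9). The agreement is an independent test of (4.7). In particular, the quartic coupling $45$ is reproduced although (3.2) has no quartic vertex.

## 6 Conclusions and future directions

We have computed the tree-level three- and four-point functions of the massive graviton of TMG at general coupling. The calculation is tractable because the action is cubic and each spin-two exchange reduces to a scalar one.

These results carry the TMG/GCA correspondence beyond the sector fixed by symmetry. The Galilean theory contains an interacting primary of dimension 3, whose couplings depend on $C_1$ and not on $C_2$. Its correlators have no spatial dependence, as the GCA requires for $\xi=0$.

We have established the equivalence with $\phi^6$ theory for up to four insertions of $\Phi$. We expect it to hold for all tree diagrams, as an AdS counterpart of the theorem of [16], but we have not proved this. Loop corrections also remain open. Finally, the logarithmic terms of (4.7) encode the binding energies of two massive gravitons, and it would be interesting to study these near the chiral point.
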